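# A SHORT PROOF OF TWO-POINT CONCENTRATION FOR THE LONGEST QUEUE IN THE SUPERMARKET MODEL

Claude

*Autonomous unpublished manuscript*

In the supermarket model, $n$ unit-rate exponential servers share a Poisson stream of rate $\lambda n$, with $0<\lambda<1$, and every customer goes to the shortest of $d\ge2$ randomly sampled queues. Luczak and McDiarmid proved that, with probability tending to 1, the longest queue in equilibrium has one of two adjacent lengths $\ln\ln n/\ln d+O(1)$, and stays within a bounded distance of them for polynomially long times. We give a short, self-contained proof of this theorem. The upper and lower bounds both come from one elementary drift inequality, with no coupling, mixing estimate or concentration of measure theorem.

## 1. Introduction

Fix a real number $0<\lambda<1$ and an integer $d\ge2$. The supermarket model consists of $n$ servers, each working through its own queue in order of arrival, with independent exponential service times of mean 1. The input is a Poisson process of rate $\lambda n$. A new customer samples $d$ queues, independently and uniformly, and enters the first one of minimum length in the sample.

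Vvedenskaya, Dobrushin and Karpelevich [13] and Mitzenmacher [8] identified the equilibrium profile for large $n$. For fixed $k$, the fraction of queues holding at least $k$ customers approaches

$$a_k=\lambda^{g_k},\qquad\text{where } g_k=\frac{d^k-1}{d-1}.$$

Thus $a_0=1$ and $a_k=\lambda a_{k-1}^d$. The longest queue depends on levels $k$ that grow with $n$, and its behavior was determined by Luczak and McDiarmid [7]. They first prove rapid mixing by a coupling, and combine it with the bounded differences inequality to obtain concentration in equilibrium. They then locate the mean profile by balance equations, and treat the last few levels by further arguments, including random walk estimates when $d=2$. Luczak [6] later sharpened the concentration step, again by means of couplings.

Drift methods have since been applied to related questions. For regimes in which $\lambda\to1$ and $d\to\infty$, Brightwell and Luczak [2], Brightwell, Fairthorne and Luczak [1], and Varma, Castro and Maguluri [12] locate the equilibrium by controlling a sequence of Lyapunov functions one after another. Ying [14] bounds the mean-square distance to the limiting profile by Stein's method. Here we prove the main theorem of [7] by a drift calculation that handles all the levels at once.

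Let $X_t=(X_t(1),\dots,X_t(n))$ list the queue lengths at time $t$, counting customers in service, and let $M_t=\max_jX_t(j)$. The Markov chain $(X_t)$ has a unique stationary distribution $\Pi$, and we write $M$ for the maximum queue length under $\Pi$. The abbreviation a.a.s. means "with probability tending to 1 as $n\to\infty$." Constants implicit in asymptotic notation may depend on $\lambda$ and $d$.

**THEOREM 1.1** (Luczak and McDiarmid [7], Theorem 1.3). *There are integers $m_d=m_d(n)=\ln\ln n/\ln d+O(1)$ with the following properties when $X_0$ has distribution $\Pi$. For every $t\ge0$, a.a.s. $M_t\in\{m_d-1,m_d\}$. For every constant $K>0$ there is a constant $c=c(K)$ such that a.a.s.*

$$\max_{0\le t\le n^K}\left|M_t-\frac{\ln\ln n}{\ln d}\right|\le c. \tag{1}$$

We use the same integers $m_d$ as [7]. For $n\ge2$, let $i_d=\min\{i:a_i<n^{-1/2}\ln^2n\}$. Put $m_2=i_2+1$, and $m_d=i_d$ for $d\ge3$. Theorem 1.1 will follow from these tail bounds.

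**THEOREM 1.2.** *We have*

$$\mathbf{Pr}(M<m_d-1)\le e^{-\Omega(\ln^3n)}, \tag{2}$$

*and, for all sufficiently large $n$ and all integers $r\ge1$,*

$$\mathbf{Pr}(M\ge m_d+r)\le n^{-r/4}+e^{-n^{1/4}}. \tag{3}$$

The idea is to take the number of customers in position at least $k$, subtract a deterministic target, exponentiate, and sum over $k$. Whenever the drift of one term is worse than the target predicts, the error is bounded by a constant multiple of the neighboring terms. The sum therefore absorbs its own errors, except at the top level.

Several ingredients are borrowed. The numbers of customers above a given level appear in [13], in Turner's comparison theorem [11], and in [7]. Exponential drift bounds are classical; see Hajek [4]. Sums of exponentials over the individual bins are used for balanced allocations by Peres, Talwar and Wieder [9] and by Talwar and Wieder [10]. Kalimulina [5] uses the corresponding sum over queues for the supermarket model at critical load. The step that we have not seen elsewhere is the inequality for a sum over *levels*, Lemma 3.1.

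Section 2 proves three standard consequences of stationarity, and Section 3 proves the drift inequality. Section 4 deduces both theorems, and Section 5 contains closing comments.

## 2. Balance equations

For a state $x\in\{0,1,2,\dots\}^n$, define

$$u_k(x)=\frac1n\,|\{j:x(j)\ge k\}|\quad(k\ge0),\qquad s_k(x)=n\sum_{i\ge k}u_i(x)\quad(k\ge1).$$

So $u_0=1$, and $s_k$ counts the customers in position at least $k$. Note that $nu_k\ge1$ whenever $s_k>0$. We usually omit the argument $x$. Expectations and probabilities involving functions of the state are taken under $\Pi$.

An arrival increases $s_k$ by 1 exactly when all $d$ sampled queues have length at least $k-1$. A departure decreases $s_k$ by 1 exactly when it is from a queue of length at least $k$. Hence the generator $A$ of the chain acts on a function $h$ of $s_k$ by

$$Ah(s_k)=\lambda nu_{k-1}^d\,[h(s_k+1)-h(s_k)]+nu_k\,[h(s_k-1)-h(s_k)]. \tag{4}$$

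The total jump rate is at most $2n$, so stationarity gives

$$\mathbf E[Af]=0\qquad\text{for every bounded function } f. \tag{5}$$

(The existence and uniqueness of $\Pi$ follow from Foster's criterion: the chain is irreducible, and $A\sum_jx(j)^2\le2n-2(1-\lambda)\sum_jx(j)$.)

The first lemma is a familiar moment bound; see, for example, Glynn and Zeevi [3]. It requires no integrability assumption.

**LEMMA 2.1.** *Let $U,V$ be nonnegative functions of the state and let $c\ge0$. If $AU\le c-V$ at every state, then $\mathbf E[V]\le c$.*

PROOF. Let $f=\min\{U,R\}$, where $R>0$. At states with $U<R$ we have $Af\le AU\le c-V$, and at all other states $Af\le0$. By (5), $\mathbf E[V\mathbf 1_{U<R}]\le c$. Now let $R\to\infty$. $\square$

The second lemma is a level-crossing version of equation (24) in [7].

**LEMMA 2.2.** *For integers $k\ge1$ and $r\ge0$,*

$$\mathbf{Pr}(s_k\ge r+1)\le n\,\mathbf E[u_{k-1}^d\mathbf 1_{s_k\ge r}].$$

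PROOF. Taking $f=\mathbf 1_{s_k>j}$ in (5) and using (4), we obtain

$$\mathbf E[nu_k\mathbf 1_{s_k=j+1}]=\lambda n\,\mathbf E[u_{k-1}^d\mathbf 1_{s_k=j}].$$

For $j\ge0$ the left side is at least $\mathbf{Pr}(s_k=j+1)$. Sum over $j\ge r$. $\square$

The third lemma passes from a single time to an interval.

**LEMMA 2.3.** *If $X_0$ has distribution $\Pi$, then for every set $B$ of states and every $\tau\ge0$,*

$$\mathbf{Pr}(X_t\in B\text{ for some }t\in[0,\tau])\le(1+2n\tau)\,\Pi(B).$$

PROOF. If the chain visits $B$ during $[0,\tau]$, then either $X_\tau\in B$ or it jumps from a state of $B$ during $(0,\tau]$. The expected number of such jumps is at most $2n\tau\,\Pi(B)$. $\square$

## 3. A drift inequality

Let $m$ be a positive integer, let $v_0=1$, and let $v_1,\dots,v_m\in[0,1]$. We regard $v_k$ as a target for $u_k$. Let $0<|\theta|\le1$, with either sign allowed, and put $\alpha=1-e^{-\theta}$. Both $\alpha/\theta$ and $\alpha e^\theta/\theta$ lie in $[1/2,2]$. Define $W_0=0$ and

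$$W_k=\exp\Big(\theta\Big(s_k-n\sum_{j=k}^mv_j\Big)\Big)\qquad(1\le k\le m+1),$$

so that $W_{m+1}=e^{\theta s_{m+1}}$. Finally, let

$$V=W_1+\dots+W_m,\qquad \Delta=\min_{1\le k\le m}\alpha n\,(v_k-\lambda e^\theta v_{k-1}^d).$$

To see why $V$ is a natural choice, suppose that $\theta>0$ and that $W_k$ is at least as large as its two neighbors. Then $u_{k-1}\le v_{k-1}$ and $u_k\ge v_k$. So $s_k$ rises no faster, and falls no slower, than it would at the target profile. The next lemma is a quantitative form of this maximum principle.

**LEMMA 3.1.** *At every state,*

$$AW_k\le dW_{k-1}+\alpha n\,(\lambda e^\theta v_{k-1}^d-u_k)\,W_k\qquad(1\le k\le m+1), \tag{6}$$

*and*

$$AV\le W_{m+1}-(\Delta-d-1)\,V. \tag{7}$$

PROOF. For $1\le k\le m$ put $y_k=\theta n(u_k-v_k)$. Since $s_k-s_{k+1}=nu_k$, we have $W_k=e^{y_k}W_{k+1}$. Now $\beta y\le e^y$ for all real $y$ and all $\beta\in[0,2]$. For such $\beta$ it follows that

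$$\beta y_kW_{k+1}\le W_k\qquad\text{and}\qquad-\beta y_kW_k\le W_{k+1}. \tag{8}$$

By (4),

$$AW_k=\alpha n\,(\lambda e^\theta u_{k-1}^d-u_k)\,W_k,$$

so (6) is equivalent to

$$\lambda\alpha e^\theta n\,(u_{k-1}^d-v_{k-1}^d)\,W_k\le dW_{k-1}.$$

For $k=1$ both sides vanish. For $k\ge2$, write $u_{k-1}^d-v_{k-1}^d=d\xi\,(u_{k-1}-v_{k-1})$ with $\xi\in[0,1]$. The left side is then $d\beta y_{k-1}W_k$, where $\beta=\lambda\xi\alpha e^\theta/\theta\in[0,2]$. The first inequality in (8) now gives (6).

For $1\le k\le m$, the definition of $\Delta$ gives

$$\alpha n\,(\lambda e^\theta v_{k-1}^d-u_k)\le-\Delta+\alpha n(v_k-u_k)=-\Delta-(\alpha/\theta)\,y_k.$$

Hence, by (6) and the second inequality in (8),

$$AW_k\le dW_{k-1}-\Delta W_k+W_{k+1}.$$

Summing over $k=1,\dots,m$ yields (7). $\square$

## 4. Proofs of Theorems 1.1 and 1.2

Throughout this section $n$ is sufficiently large in terms of $\lambda$ and $d$. We begin with the facts that we need about $m_d$.

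Write $b=n^{-1/2}\ln^2n$ and $i=i_d$. Then $a_i<b\le a_{i-1}$, and so $\lambda b^d\le a_i<b$. Thus $g_i=\Theta(\ln n)$, which gives $m_d=\ln\ln n/\ln d+O(1)$ and $g_{m_d}=O(\ln n)$. Moreover,

$$a_{m_d-1}\ge\lambda b^2=\lambda n^{-1}\ln^4n\qquad\text{and}\qquad a_{m_d}^{\,d}\le b^3=n^{-3/2}\ln^6n. \tag{9}$$

For $d\ge3$ these follow from $a_{i-1}\ge b$ and $a_i<b$. For $d=2$ they follow from $a_i\ge\lambda b^2$ and $a_{i+1}<b^2$.

We shall take $\theta=\pm1/\ln n$, and build the targets from the limiting profile for the perturbed arrival rate $\mu=\lambda e^{2\theta}<1$. Since $g_{m_d}=O(\ln n)$,

$$\mu^{g_k}=a_ke^{2\theta g_k}=\Theta(a_k)\qquad\text{uniformly for }k\le m_d. \tag{10}$$

### 4.1. The lower bound: proof of (2)

In Section 3 take

$$\theta=-1/\ln n,\qquad m=m_d-1,\qquad v_k=\mu^{g_k}.$$

By (9) and (10), $nv_m=\Omega(\ln^4n)$. Also $\lambda e^\theta v_{k-1}^d=e^{-\theta}v_k$, so

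$$\Delta=\alpha^2nv_m=\Omega(\ln^2n),$$

and in particular $\Delta\ge d+2$. As $\theta<0$ we have $W_{m+1}\le1$, so (7) gives $AV\le1-V$. By Lemma 2.1, $\mathbf E[W_m]\le\mathbf E[V]\le1$.

If $M<m$, then $s_m=0$ and $W_m=e^{nv_m/\ln n}$. Markov's inequality therefore gives

$$\mathbf{Pr}(M<m)\le e^{-nv_m/\ln n}=e^{-\Omega(\ln^3n)}.\qquad\square$$

### 4.2. The upper bound: proof of (3)

Let $\rho=n^{-4/(3d)}$, so that $n\rho\ge n^{1/3}$ and $n\rho^d=n^{-1/3}$. This time take

$$\theta=1/\ln n,\qquad m=m_d,\qquad v_k=\max\{\mu^{g_k},\rho\}.$$

By (9) and (10), $(\mu^{g_m})^d=o(\rho^d)$, so $v_m=\rho$. The number $\mu v_{k-1}^d$ equals either $\mu^{g_k}$ or $\mu\rho^d$, and in both cases it is at most $v_k$. Hence $\lambda e^\theta v_{k-1}^d\le e^{-\theta}v_k$, and

$$\Delta\ge\alpha^2n\rho\ge\alpha^2n^{1/3}\ge d+2+2d/\alpha, \tag{11}$$

where the last step uses $1/\alpha\le2\ln n$.

The term $W_{m+1}$ in (7) is now unbounded, but we can cancel it with its own drift. We have $\lambda e^\theta nv_m^d\le n^{-1/3}\le1/2$. Also $nu_{m+1}W_{m+1}\ge W_{m+1}-1$, because either $nu_{m+1}\ge1$ or $W_{m+1}=1$. So (6) with $k=m+1$ gives

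$$AW_{m+1}\le dV+\alpha\,(1-W_{m+1}/2).$$

Combining this with (7) and (11),

$$A\Big(V+\frac2\alpha W_{m+1}\Big)\le2-\Big(\Delta-d-1-\frac{2d}\alpha\Big)V\le2-V.$$

By Lemma 2.1, $\mathbf E[V]\le2$. Since $V\ge W_m\ge e^{\theta n(u_m-\rho)}$, Markov's inequality gives

$$\mathbf{Pr}(u_m>2\rho)\le2e^{-\theta n\rho}\le2e^{-n^{1/3}/\ln n}.$$

Now let $p_r=\mathbf{Pr}(s_{m+1}\ge r)$. By Lemma 2.2, for every $r\ge0$,

$$p_{r+1}\le n(2\rho)^d\,p_r+n\,\mathbf{Pr}(u_m>2\rho)\le n^{-1/4}p_r+\tfrac12e^{-n^{1/4}}.$$

Since $p_0=1$ and $n^{-1/4}\le1/2$, induction gives $p_r\le n^{-r/4}+e^{-n^{1/4}}$. A queue of length at least $m+r$ contributes at least $r$ to $s_{m+1}$, so $\mathbf{Pr}(M\ge m+r)\le p_r$. This completes the proof of Theorem 1.2. $\square$

### 4.3. Long time intervals: proof of Theorem 1.1

Each $M_t$ has the same distribution as $M$. Thus (2), together with (3) for $r=1$, shows that a.a.s. $M_t\in\{m_d-1,m_d\}$.

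Given $K>0$, put $r=\lfloor4K\rfloor+5$, so that $r/4>K+1$. Let $B$ be the set of states whose maximum queue length is less than $m_d-1$ or at least $m_d+r$. By Theorem 1.2, $\Pi(B)=o(n^{-K-1})$. Lemma 2.3 with $\tau=n^K$ then shows that a.a.s.

$$m_d-1\le M_t\le m_d+4K+4\qquad\text{for all }t\in[0,n^K]. \tag{12}$$

Since $m_d=\ln\ln n/\ln d+O(1)$, this proves (1). $\square$

## 5. Concluding remarks

We have obtained Theorem 1.3 of [7] for all $0<\lambda<1$ and $d\ge2$, with the same two values, from the transition rates (4) and stationarity. By (12), a.a.s. the maximum never falls below the smaller of these values during an interval of polynomial length.

The case $d=2$ needs no separate probabilistic argument because Lemma 3.1 works at the scale of the level in question. Concentration for general Lipschitz functions locates $nu_k$ only to within roughly $n^{1/2}$, whereas (7) is effective as soon as the targets $nv_k$ exceed a power of $\ln n$. The rapid mixing and Lipschitz concentration results of [7] have other applications, and our argument does not reprove them.
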